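\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbf W}
\newcommand{\I}{\mathbf I}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathcal T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Me}{\mathfrak M}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Necessary and sufficient conditions for quasilinear equations with a mixed source term and measure data}
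\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the nonnegative measures $\mu$ for which $-\dv A(\nabla u)=u^{q_1}|\nabla u|^{q_2}+\varepsilon\mu$ has a nonnegative solution in $\R^N$ for some $\varepsilon>0$. The operator is of $p$-Laplace type, and all exponents $1<p<N$, $q_1\ge0$, $q_2>0$ with $q_1+q_2>p-1$ are covered. Bidaut-V\'eron, Nguyen and V\'eron found a capacitary condition which is sufficient if $q_2<\frac{N(p-1)}{N-1}$. We prove that it is necessary and sufficient if $q_2<p$, even for measurable coefficients. If $q_2\ge p$ and $q_1>0$ it is no longer sufficient, and the criterion is a capacitary bound for $\mu$ weighted by a power of its Wolff potential. The existence results hold for signed measures. For $q_2<p$ they also hold in every bounded domain, with no restriction on the support of $\mu$.
\end{abstract}

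\noindent{\small Key words: measure data; Wolff potential; capacities; Hausdorff content; gradient source terms.}

\noindent{\small 2020 Mathematics Subject Classification: 31C15, 31C45, 35J62, 35J92, 35R06.}

\tableofcontents

\section{Introduction and main results}

We ask for which Radon measures $\mu$ one can solve
\begin{equation}\label{eq}
-\dv A(x,\nabla u)=g(x,u,\nabla u)+\mu\quad\text{in }\R^N,
\end{equation}
where $g$ is a Carath\'eodory function with $|g(x,z,\xi)|\le |z|^{q_1}|\xi|^{q_2}$, for instance $|z|^{q_1-1}z|\xi|^{q_2}$ with $q_1>0$. Throughout the paper
\[
1<p<N,\qquad q_1\ge0,\qquad q_2>0,\qquad q:=q_1+q_2>p-1,
\]
and $A:\R^N\times\R^N\to\R^N$ is a Carath\'eodory field such that, for a.e.\ $x$, all $\xi\ne\xi'$ and all $\lambda\neq0$,
\begin{equation}\label{A}
\begin{gathered}
|A(x,\xi)|\le\Lambda_1|\xi|^{p-1},\qquad A(x,\xi)\cdot\xi\ge\Lambda_2|\xi|^p,\\
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')>0,\qquad A(x,\lambda\xi)=|\lambda|^{p-2}\lambda A(x,\xi),
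\end{gathered}
\end{equation}
with constants $\Lambda_1,\Lambda_2>0$. We call $A$ \emph{regular} if, in addition, $A=A(\xi)$ is of class $C^1$ for $\xi\ne0$ and
\begin{equation}\label{R}
|\nabla A(\xi)|\le\Lambda_1|\xi|^{p-2},\qquad \nabla A(\xi)\zeta\cdot\zeta\ge\Lambda_2|\xi|^{p-2}|\zeta|^2\quad\text{for all }\zeta\in\R^N.
\end{equation}
The $p$-Laplacian is regular. Along with \eqref{eq} we treat the Dirichlet problem in a bounded domain,
\begin{equation}\label{dir}
-\dv A(x,\nabla u)=g(x,u,\nabla u)+\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and, for $\mu\ge0$ and $\varepsilon>0$, the model equation
\begin{equation}\label{model}
-\dv A(x,\nabla u)=u^{q_1}|\nabla u|^{q_2}+\varepsilon\mu,\qquad u\ge0 .
\end{equation}

Capacitary criteria are known when only one of the two factors is present. For the source $u^{q_1}$ they are due to Phuc and Verbitsky \cite{PV1,PV2}. For $|\nabla u|^{q_2}$ they go back to Hansson, Maz'ya and Verbitsky \cite{HMV} when $p=2$. The quasilinear case was treated by Phuc \cite{Ph} and by Nguyen and Phuc \cite{NP1,NP2}, whose existence theorems ask at least for small BMO coefficients and a Reifenberg flat boundary. Rough coefficients and domains are allowed by Grenon, Murat and Porretta \cite{GMP}, whose conditions on the data are of Lebesgue type in the supercritical range. Hessian equations with a gradient source were recently studied by Ma and Wang \cite{MW}.

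For the product, the closest work is that of Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV}. They assume
\begin{equation}\label{old}
p>\frac{3N-2}{2N-1},\qquad q_2<\frac{N(p-1)}{N-1},
\end{equation}
and solve \eqref{eq} for regular $A$ when $|\mu|$ satisfies \eqref{C1} below with a small constant. They also solve \eqref{dir} for H\"older coefficients, a $C^{1,\beta}$ boundary and compactly supported $\mu$. The restriction on $p$ comes from pointwise gradient estimates, which have since been extended to all $p>1$ \cite{DZ,NP2}. The restriction on $q_2$ comes from their inequalities for products of potentials and is not affected by this progress. It says that the gradient factor alone is subcritical; note that $\frac{N(p-1)}{N-1}<p$. We know of no later work which removes it, or which proves that \eqref{C1} is necessary for \eqref{model} when $q_1>0$.

\medskip
We need some notation. The symbols $\Me$, $\Me_b$ and $\Me^+$ stand for Radon measures, bounded ones and nonnegative ones. Measures on $\Omega$ are extended by zero, and a function is identified with the measure of which it is the density. For $\nu\in\Me^+(\R^N)$, $0<\alpha<N$ and $0<R\le\infty$, the Wolff and Riesz potentials are
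\[
\W^R[\nu](x)=\int_0^R\Big(\frac{\nu(B_r(x))}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r,\qquad
\I^R_\alpha[\nu](x)=\int_0^R\frac{\nu(B_r(x))}{r^{N-\alpha}}\frac{dr}r ,
\]
and $R$ is omitted when it is infinite. For $\tau>1$ we put $\tau'=\tau/(\tau-1)$ and
\[
\Cp_{\I_\alpha,\tau}(K)=\inf\{\|\phi\|_{L^\tau}^\tau:\ \phi\ge0,\ \I_\alpha[\phi]\ge1\text{ on }K\}.
\]
This capacity vanishes if $\alpha\tau\ge N$. The Bessel capacity $\Cp_{\G_\alpha,\tau}$ is defined in the same way from the Bessel potential $\G_\alpha[\phi]=\G_\alpha*\phi$; see \cite{AH}. The following exponents are fixed:
\[
\gamma=\frac{pq_1+q_2}{q},\qquad s=\frac q{q-p+1},\qquad s'=\frac q{p-1},\qquad t=\frac{q_2}{p-1},
\]
and, when $q_2\ge p$,
\[
t'=\frac{q_2}{q_2-p+1}\in(1,p],\qquad m=\frac{q_1}{t-1}=\frac{q_1(p-1)}{q_2-p+1}.
\]
The notions of solution are recalled in Section \ref{s3}. Our main result covers all exponents.

\begin{theorem}\label{T1}
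Let $\mu\in\Me^+(\R^N)$, and assume that $A$ is regular if $q_2\ge p$. Then \eqref{model} has an $A$-superharmonic solution in $\R^N$ for some $\varepsilon>0$ if and only if there is $M>0$ such that, for all compact $K\subset\R^N$,
\begin{align}
&\mu(K)\le M\Cp_{\I_\gamma,s}(K)&&\text{in the case }q_2<p,\label{C1}\\
&\W[\mu]\not\equiv\infty\quad\text{and}\quad\int_K(\W[\mu])^m\,d\mu\le M\Cp_{\I_1,t'}(K)&&\text{in the case }q_2\ge p.\label{C2}
\end{align}
In both cases the necessity holds under \eqref{A} alone.
\end{theorem}

For $q_2\ge p$ and $q_1>0$, condition \eqref{C1} remains necessary but is not sufficient (Remark \ref{sharp}). Hence $q_2<p$ is the exact range in which the condition of \cite{BNV} gives existence. The sufficiency in Theorem \ref{T1} is a special case of the next statement.

\begin{theorem}\label{T2}
Assume that $A$ is regular if $q_2\ge p$. There are $M_0,C_0>0$, depending only on $N,p,q_1,q_2,\Lambda_1,\Lambda_2$, with the following property. Let $\mu\in\Me(\R^N)$, and let $|\mu|$ satisfy \eqref{C1} if $q_2<p$, or \eqref{C2} if $q_2\ge p$, with $M\le M_0$. Then \eqref{eq} has a distributional solution such that
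\begin{equation}\label{est1}
|u|\le C_0\W[|\mu|]\ \text{ a.e.},\qquad
\int_{B_r(x)\cap\{\W[|\mu|]\le\lambda\}}|\nabla u|^p\,dy\le C_0\lambda^pr^{N-p}
\end{equation}
for all $x\in\R^N$ and $r,\lambda>0$. If $A$ is regular, then also
\begin{equation}\label{est2}
|\nabla u|\le C_0(\I_1[|\mu|])^{\frac1{p-1}}\quad\text{a.e.}
\end{equation}
If $\mu\ge0$ and $g(x,z,\xi)\ge0$ for $z\ge0$, then $u$ can be taken $A$-superharmonic, with $u\ge C_0^{-1}\W[\mu]$.
\end{theorem}

These bounds imply those of \cite[Theorem 1.1]{BNV}. In bounded domains we obtain the following.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded domain and $\mu\in\Me_b(\Omega)$.

\smallskip\noindent{\rm(i)} Let $q_2<p$. There is $M_0>0$, depending only on $N,p,q_1,q_2,\Lambda_1,\Lambda_2$ and $\diam\Omega$, such that if
\begin{equation}\label{C3}
|\mu|(K)\le M\Cp_{\G_\gamma,s}(K)\quad\text{for all compact }K\subset\R^N
\end{equation}
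with $M\le M_0$, then \eqref{dir} has a renormalized solution which, extended by zero, satisfies \eqref{est1}.

\smallskip\noindent{\rm(ii)} Let $q_2\ge p$. Assume that $A$ is regular, $\partial\Omega$ is of class $C^{1,\beta}$, and $\mu$ has compact support in $\Omega$. If $|\mu|$ satisfies \eqref{C2} with $M\le M_0$, then \eqref{dir} has a renormalized solution satisfying \eqref{est1} and \eqref{est2}. Here $M_0$ and $C_0$ depend also on $\Omega$ and $\dist(\supp\mu,\partial\Omega)$.

\smallskip\noindent{\rm(iii)} Conversely, let $\mu\ge0$ have compact support in $\Omega$, and let \eqref{model} have an $A$-superharmonic solution in $\Omega$. Then, for some $M$, \eqref{C3} holds if $q_2<p$ and \eqref{C2} holds if $q_2\ge p$.

\smallskip\noindent In {\rm(i)} and {\rm(ii)}, $u$ can be taken nonnegative and $A$-superharmonic if $\mu\ge0$ and $g(x,z,\xi)\ge0$ for $z\ge0$.
\end{theorem}

Part (i) assumes no regularity of the coefficients or of $\partial\Omega$, and $\mu$ may be supported up to the boundary. It appears to be new even for $q_1=0$. In this generality we claim no pointwise gradient bound; the second estimate in \eqref{est1} takes its place. We do not address existence for $q_2\ge p$ with rough coefficients.

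\medskip
For $q_2<p$ the proof does not use gradient regularity theory. Put $U=\W[|\mu|]$, and let $\Hc$ be the Hausdorff content of dimension $N-q_2$. The energy bound in \eqref{est1} is a Caccioppoli inequality. It shows that the measure $|\nabla u|^{q_2}dx$, restricted to $\{U\le\lambda\}$, is at most $C\lambda^{q_2}\Hc$. This gives the first inequality in
\[
\int |u|^{q_1}|\nabla u|^{q_2}dx\le C\int_0^\infty\lambda^{q-1}\Hc(\{U>\lambda\})\,d\lambda\le C\int(\I_\gamma[|\mu|])^{s'}dx .
\]
The second is Theorem \ref{choquet}, the main new estimate. A local form of this chain provides an invariant set for Schauder's theorem. For $q_2\ge p$ we use instead a pointwise inequality which moves powers of $U$ inside a Riesz potential (Lemma \ref{inside}). The necessity of \eqref{C1} requires a lower bound for $|\nabla u|$. No pointwise bound is available, but a bound for averages of small powers (Lemma \ref{lower}) is enough.

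\section{Estimates on potentials}

Unless otherwise stated, constants depend only on $N,p,q_1,q_2,\Lambda_1,\Lambda_2$ and on auxiliary exponents. The Hardy--Littlewood maximal operator is denoted by $\M$. For $\nu\in\Me^+(\R^N)$ we set
\[
a_\nu(x,r)=\Big(\frac{\nu(B_r(x))}{r^{N-p}}\Big)^{\frac1{p-1}},\qquad \T_\nu(x,r)=\int_r^\infty a_\nu(x,\rho)\frac{d\rho}\rho\le\W[\nu](x).
\]
Inclusions between balls give, for $k\ge1$ and $|x-y|\le kr$,
\begin{equation}\label{tail}
a_\nu(y,kr)+\T_\nu(y,r)\le C_k\T_\nu(x,r).
\end{equation}
Together with the local estimate \cite[Lemma 2.9]{BNV} for $\W^r[\nu]$, this yields
\begin{equation}\label{wh}
\fint_{B_r(x)}(\W[\nu])^\kappa dy\le C\,\T_\nu(x,r)^\kappa\qquad\text{for }0<\kappa<\frac{N(p-1)}{N-p}.
\end{equation}
In particular, $\W[\nu]$ is finite a.e.\ as soon as one tail $\T_\nu(x,r)$ is finite. We use the following characterization of the trace inequality.

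\begin{theorem}[Maz'ya and Verbitsky \cite{MV}]\label{MV}
Let $\tau>1$, $0<\alpha<N/\tau$ and $\nu\in\Me^+(\R^N)$. The following are equivalent, and the least constants $M$ are comparable.
\begin{itemize}
\item[\rm(a)] $\nu(K)\le M\Cp_{\I_\alpha,\tau}(K)$ for all compact $K$.
\item[\rm(b)] $\int(\I_\alpha[h\nu])^{\tau'}dx\le M^{\tau'-1}\int h^{\tau'}d\nu$ for all Borel $h\ge0$.
\item[\rm(c)] $\int_K(\I_\alpha[\nu])^{\tau'}dx\le M^{\tau'}\Cp_{\I_\alpha,\tau}(K)$ for all compact $K$.
\item[\rm(d)] $\I_\alpha[(\I_\alpha[\nu])^{\tau'}]\le M^{\tau'-1}\I_\alpha[\nu]<\infty$ a.e.
\end{itemize}
The same holds for all $\alpha>0$ with $\G_\alpha$ in place of $\I_\alpha$.
\end{theorem}

As in \cite{PV1,BNV}, potentials will be split into a local part and a tail, and tails will be handled by integration by parts. We use it in this form.

\begin{lemma}\label{parts}
Let $j,w\ge0$, $\tau>1$, $0<R\le\infty$, and let $J(r)=\int_r^\infty j\,d\rho$ be finite for $r>0$. If $J(\rho)^{\tau-1}\int_0^\rho w\,dr\le k$ for $0<\rho<R$, then $\int_0^RwJ^\tau dr\le\tau kJ(0)$.
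\end{lemma}

\begin{proof}
Write $J(r)^\tau=J(R)^\tau+\tau\int_r^RJ^{\tau-1}j\,d\rho$. By Fubini's theorem the integral is at most $kJ(R)+\tau k\int_0^Rj\,d\rho$.
\end{proof}

For $q_2<p$, let $\Hc(E)$ be the infimum of $\sum_i r_i^{N-q_2}$ over all countable covers of $E$ by balls of radii $r_i$. Other mapping properties of Wolff potentials with respect to Hausdorff contents are studied in \cite{HH}.

\begin{theorem}\label{choquet}
Let $q_2<p$. There is $c_N\ge4$, depending only on $N$, such that for every $\nu\in\Me^+(\R^N)$ and every ball $B$ of radius $r$,
\[
\int_0^\infty\lambda^{q-1}\Hc\big(B\cap\{\W^r[\nu]>\lambda\}\big)\,d\lambda\le C\int_{\R^N}\big(\I_\gamma^{c_Nr}[\chi_{c_NB}\nu]\big)^{s'}dy .
\]
\end{theorem}

\begin{proof}
Let $\D$ be the family of dyadic cubes $Q$ which meet $B$ and have side $\ell(Q)<2r$. Put $a_Q=(\ell(Q)^{p-N}\nu(3Q))^{1/(p-1)}$ and, for $k\in\mathbb Z$,
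\[
\D_k=\{Q\in\D:2^k<a_Q\le2^{k+1}\},\qquad n_k=\sum_{Q\in\D_k}\chi_Q,\qquad S_k=\sum_{Q\in\D_k}\ell(Q)^{N-q_2}.
\]
Since $B_\rho(y)\subset3Q$ for $y\in Q$ and $\rho\le\ell(Q)$, we have
\begin{equation}\label{dy}
\W^r[\nu]\le C\sum_k2^kn_k\quad\text{in }B.
\end{equation}

\step{Step 1: Exponential decay for $n_k$.} Fix $P\in\D_k$ and $j\ge0$. Consider the cubes $Q\in\D_k$ with $Q\subset P$ and $\ell(Q)=2^{-j}\ell(P)$. Their triples lie in $3P$ and have overlap at most $3^N$. Each of them satisfies $\nu(3Q)\ge2^{1-p}2^{-j(N-p)}\nu(3P)$. So there are at most $C2^{j(N-p)}$ such cubes.

Let $n\ge0$ be an integer. If $n_k(y)>n$, then $y\in Q\subset P$ for such a pair with $j\ge n$. As $q_2<p$, it follows that
\begin{equation}\label{decay}
\Hc(\{n_k>n\})\le C\sum_{j\ge n}2^{j(N-p)}2^{-j(N-q_2)}S_k\le C2^{-n(p-q_2)}S_k .
\end{equation}

\step{Step 2: Summation.} Fix an integer $n_0$ with $n_0(p-q_2)>q$, and let $l\in\mathbb Z$. If $y\in B$ and $n_k(y)\le n_0(l-k)_+$ for every $k$, then \eqref{dy} gives $\W^r[\nu](y)\le C_12^l$. Hence, by \eqref{decay},
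\[
\Hc\big(B\cap\{\W^r[\nu]>C_12^l\}\big)\le C\sum_k2^{-n_0(p-q_2)(l-k)_+}S_k .
\]
Multiply by $2^{lq}$ and sum over $l$. The left side of the asserted inequality is then at most
\[
C\sum_k2^{kq}S_k\le C\sum_{Q\in\D}a_Q^q\,\ell(Q)^{N-q_2}
=C\int\sum_{Q\in\D}\Big(\frac{\nu(3Q)}{\ell(Q)^{N-\gamma}}\Big)^{s'}\chi_Q\,dy,
\]
because $(p-\gamma)s'=q_2$. Since $s'>1$, the integrand is at most
\[
\Big(\sum_{Q\in\D}\frac{\nu(3Q)}{\ell(Q)^{N-\gamma}}\chi_Q\Big)^{s'}\le C\big(\I_\gamma^{c_Nr}[\chi_{c_NB}\nu]\big)^{s'}.\qedhere
\]
\end{proof}

Let $\nu\ne0$ be given and put $U=\W[\nu]$. We call a measurable function $h\ge0$ \emph{admissible} if
\begin{equation}\label{adm}
\int_{B_\rho(y)\cap\{U\le\lambda\}}h\,dx\le\lambda^{q_2}\rho^{N-q_2}\qquad\text{for all }y\in\R^N,\ \rho>0,\ \lambda>0.
\end{equation}

\begin{proposition}\label{sub}
Let $q_2<p$ and $0\neq\nu\in\Me^+(\Omega)$. Assume either that $\Omega=\R^N$ and $\nu$ satisfies \eqref{C1}, or that $\Omega$ is bounded and $\nu$ satisfies \eqref{C3}. Put $D=2\diam\Omega\in(0,\infty]$. Then $U<\infty$ a.e., and every admissible $h$ satisfies
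\begin{equation}\label{sub1}
\W[\chi_\Omega U^{q_1}h]\le CM^{\frac{s'-1}{p-1}}U\quad\text{in }\Omega,
\end{equation}
where $C$ may depend on $D$ if $D<\infty$. Moreover, for each ball $B$ of radius at most $D$,
\begin{equation}\label{sub2}
\lim_{\lambda\to\infty}\ \sup_{h\text{ admissible}}\ \int_{B\cap\{U>\lambda\}}U^{q_1}h\,dx=0 .
\end{equation}
\end{proposition}

\begin{proof}
For $R<\infty$ we have $\I_\gamma^R\le C(R)\G_\gamma$. So in both cases Theorem \ref{MV}(b) gives
\begin{equation}\label{test}
\int\big(\I_\gamma^{c_ND}[\chi_E\nu]\big)^{s'}dy\le CM^{s'-1}\nu(E)\quad\text{for all Borel sets }E.
\end{equation}
Put $b=\frac{p-q_2}{q-p+1}>0$, so that $\gamma s=p+(p-1)b$. Taking for $E$ a ball, we obtain
\begin{equation}\label{growth}
\nu(B_r(x))\le CMr^{N-\gamma s},\qquad \T_\nu(x,r)\le CM^{\frac1{p-1}}r^{-b}\qquad(x\in\R^N,\ r\le D).
\end{equation}
When $D<\infty$, the part of the tail beyond $D$ is estimated by means of $\nu(\R^N)\le CMD^{N-\gamma s}$. In particular $U<\infty$ a.e.

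Let $B=B_r(x)$ with $r\le D$. Cover $B\cap\{U>\lambda\}$ by balls and apply \eqref{adm} at level $2\lambda$ to each of them. This gives
\[
\int_{B\cap\{\lambda<U\le2\lambda\}}U^{q_1}h\,dy\le(2\lambda)^q\,\Hc(B\cap\{U>\lambda\}).
\]
Summing over the levels $2^j\lambda$, $j\ge0$, we get
\begin{equation}\label{layer}
\int_{B\cap\{U>\lambda\}}U^{q_1}h\,dy\le C\int_{\lambda/2}^\infty z^{q-1}\Hc(B\cap\{U>z\})\,dz .
\end{equation}
By \eqref{tail}, $U\le\W^r[\nu]+C_2\T_\nu(x,r)$ in $B$. Put $\lambda_B=4C_2\T_\nu(x,r)$. For $z\ge\lambda_B/2$ we then have $B\cap\{U>z\}\subset\{\W^r[\nu]>z/2\}$. By Theorem \ref{choquet} and \eqref{test}, the right side of \eqref{layer} with $\lambda=\lambda_B$ is at most $CM^{s'-1}\nu(c_NB)$. Its finiteness proves \eqref{sub2}, and
\begin{equation}\label{high}
\int_{B\cap\{U>\lambda_B\}}U^{q_1}h\,dy\le CM^{s'-1}\nu(c_NB).
\end{equation}
By \eqref{adm}, the integral over $B\cap\{U\le\lambda_B\}$ is at most $\lambda_B^qr^{N-q_2}$. Therefore
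\[
\W^D[U^{q_1}h](x)\le CM^{\frac{s'-1}{p-1}}U(x)+C\int_0^Dr^{\frac{p-q_2}{p-1}}\,\T_\nu(x,r)^{s'}\frac{dr}r .
\]
By \eqref{growth}, $\rho^{\frac{p-q_2}{p-1}}\T_\nu(x,\rho)^{s'-1}\le CM^{\frac{s'-1}{p-1}}$ for $\rho<D$. So Lemma \ref{parts} bounds the last integral by $CM^{\frac{s'-1}{p-1}}U(x)$. Finally, $\W\le C\W^D$ in $\Omega$ for measures carried by $\Omega$, and \eqref{sub1} follows.
\end{proof}

The next inequality requires no hypothesis on the measure.

\begin{lemma}\label{inside}
Let $0<\alpha<p$, $\kappa\ge0$ and $0<R\le\infty$. For every $\nu\in\Me^+(\R^N)$, at each point where $U=\W[\nu]$ is finite,
\[
U^\kappa\,\I_\alpha^R[\nu]\le C\,\I_\alpha^{4R}[U^\kappa\nu].
\]
\end{lemma}

\begin{proof}
We may assume $\kappa>0$. Fix $x$ and put $a_j=a_\nu(x,2^j)$, $V_j=\sum_{i\ge j}a_i$ and $\theta=p-\alpha>0$. Sums over $j$ are restricted to $2^j<2R$. By \eqref{tail}, $V_j\le C\T_\nu(x,2^j)\le CU$ in $B_{2^j}(x)$. Hence
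\[
\Sigma:=\sum_jV_j^\kappa a_j^{p-1}2^{-j\theta}\le C\,\I_\alpha^{4R}[U^\kappa\nu](x).
\]
On the other hand $\I_\alpha^R[\nu](x)\le C\sum_ja_j^{p-1}2^{-j\theta}$, and for each $j$ and each $\delta>0$,
\[
U(x)^\kappa\le CV_j^\kappa+C_\delta\sum_{i<j}2^{\delta(j-i)}a_i^\kappa .
\]
Put $e_j=a_j^{\kappa+p-1}2^{-j\theta}$ and $\beta=\kappa/(\kappa+p-1)$. Then $\sum_je_j\le\Sigma$, and
\[
a_i^\kappa a_j^{p-1}2^{-j\theta}=2^{-\theta\beta(j-i)}e_i^\beta e_j^{1-\beta}\le2^{-\theta\beta(j-i)}(e_i+e_j).
\]
With $\delta=\theta\beta/2$, summation over $i<j$ gives $U(x)^\kappa\I_\alpha^R[\nu](x)\le C\Sigma$.
\end{proof}

We can now prove multiplicative inequalities of the kind used in \cite{BNV}, for every $q_2$.

\begin{proposition}\label{mult}
Let $0\ne\nu\in\Me^+(\R^N)$. If $q_2<p$, assume \eqref{C1} for $\nu$ and put $\eta=M^{s'-1}$. If $q_2\ge p$, assume \eqref{C2} for $\nu$ and put $\eta=M^{t-1}$. Then $F=U^{q_1}(\I_1[\nu])^t$ is locally integrable, and a.e.
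\begin{equation}\label{mult1}
\W[F]\le C\eta^{\frac1{p-1}}U,\qquad \I_1[F]\le C\eta\,\I_1[\nu].
\end{equation}
\end{proposition}

\begin{proof}
Replacing $\nu$ by $k\nu$ multiplies $F$ by $k^{s'}$ and $\eta$ by $k^{s'-1}$. So we may assume $M=1$. Fix $x$, and write $B=B_r(x)$, $\T(r)=\T_\nu(x,r)$ and
\[
J(r)=\int_r^\infty\frac{\nu(B_\rho(x))}{\rho^N}\,d\rho\le Cr^{1-p}\,\T(r)^{p-1}<\infty .
\]
Then $J(0)=\I_1[\nu](x)$, and $\I_1[\nu]\le\I_1^r[\nu]+CJ(r)$ in $B$. In particular $\I_1[\nu]<\infty$ a.e., so local integrability of $F$ will follow from \eqref{mult1}.

\step{Step 1: The first inequality for $q_2<p$.} By Proposition \ref{sub}, it suffices to show that $(\I_1[\nu])^t/C$ is admissible. By scaling, we check \eqref{adm} only for $\lambda=1$ and a ball $B'$ of radius $1$ which meets $\{U\le1\}$. If $z\in B'$ and $U(z)\le1$, then $\nu(B_\rho(z))\le C\rho^{N-p}$ for all $\rho$. In particular $\nu(2B')\le C$. Following Hedberg's argument, we split the potential at a radius $\delta\le1$:
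\[
\I_1[\nu](z)\le C\delta\,\M[\chi_{2B'}\nu](z)+C\delta^{1-p}.
\]
The choice $\delta=(1+\M[\chi_{2B'}\nu](z))^{-1/p}$ gives $(\I_1[\nu](z))^t\le C(1+\M[\chi_{2B'}\nu](z))^{q_2/p}$. Since $q_2<p$ and $\M$ is of weak type $(1,1)$, the integral of the right side over $B'$ is at most $C$.

\step{Step 2: The second inequality for $q_2<p$.} If $q_1=0$, this is Theorem \ref{MV}(d). Let $q_1>0$. By Step 1 and \eqref{high},
\[
\int_BF\,dy\le C\nu(c_NB)+C\,\T(r)^{q_1}\int_B(\I_1^r[\nu])^tdy+Cr^N\T(r)^{q_1}J(r)^t .
\]
We claim that the middle term is controlled by the other two. If $t\le1$, Jensen's inequality gives $\fint_B(\I_1^r[\nu])^tdy\le C(r^{1-N}\nu(2B))^t\le CJ(r)^t$. If $t>1$, then \eqref{growth} and Fubini's theorem give, for $\rho\le r$,
\[
\int_B\big(\rho^{1-N}\nu(B_\rho(y))\big)^tdy\le C\rho^{t-\gamma s(t-1)}\nu(2B)=C\rho^{bq_1}\nu(2B).
\]
By Minkowski's inequality, $\int_B(\I_1^r[\nu])^tdy\le Cr^{bq_1}\nu(2B)$. As $\T(r)\le Cr^{-b}$, the claim follows. Thus
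\[
\I_1[F](x)\le C\,\I_1[\nu](x)+C\int_0^\infty\T(r)^{q_1}J(r)^t\,dr .
\]
For $\rho\ge r$ we have $a_\nu(x,\rho)\le C\min\{\rho J(r)^{1/(p-1)},\rho^{-b}\}$. Integration gives $\T(r)\le CJ(r)^{\frac b{(1+b)(p-1)}}$. Since $q_2+qb=p+(p-1)b$, this means
\[
\T(r)^{q_1}J(r)^t\le CJ(r)^\tau,\qquad \tau=1+\frac1{(1+b)(p-1)} .
\]
By \eqref{growth}, $J(\rho)\le C\rho^{-(1+b)(p-1)}$, that is, $\rho J(\rho)^{\tau-1}\le C$. Lemma \ref{parts} with $w=1$ concludes this step.

\step{Step 3: The case $q_2\ge p$.} Put $d\sigma=U^md\nu$. This measure satisfies Theorem \ref{MV}(a) with $\alpha=1$ and $\tau=t'$. In particular $\sigma(B_\rho)\le C\rho^{N-t'}$ for all balls. We use Lemma \ref{inside}, then Theorem \ref{MV}(b), then the identity $mt=m+q_1$:
\[
\int_BU^{q_1}(\I_1^r[\nu])^tdy\le C\int\big(\I_1[\chi_{5B}U^{\frac{q_1}t-m}\sigma]\big)^tdy\le C\int_{5B}U^{q_1-mt}d\sigma=C\nu(5B).
\]
Hence, with $w(r)=\fint_BU^{q_1}dy$,
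\begin{equation}\label{ball}
\int_BF\,dy\le C\nu(5B)+Cr^Nw(r)J(r)^t .
\end{equation}
Fix $\alpha\in(1,t')$, so that $\alpha<p$. For $\rho\ge r$ and $y\in B$ we have $J(\rho)\le C\rho^{1-\alpha}\I_\alpha[\nu](y)$. Lemma \ref{inside} with $\kappa=m$ therefore gives
\[
U^{q_1}J(\rho)^{t-1}\le C\big(\rho^{1-\alpha}\I_\alpha[\sigma]\big)^{t-1}\quad\text{a.e. in }B.
\]
In $B$ we have $\I_\alpha[\sigma]\le r^{\alpha-1}\I_1[\chi_{2B}\sigma]+Cr^{\alpha-t'}$. By Theorem \ref{MV}(b) and $t+t'=tt'$, it follows that $\fint_B(\I_\alpha[\sigma])^tdy\le Cr^{(\alpha-t')t}$. Jensen's inequality now yields
\begin{equation}\label{wJ}
w(r)J(\rho)^{t-1}\le\frac Cr\Big(\frac r\rho\Big)^{(\alpha-1)(t-1)}\qquad(0<r\le\rho).
\end{equation}
Thus $J(\rho)^{t-1}\int_0^\rho w\,dr\le C$. The second inequality in \eqref{mult1} follows from \eqref{ball} and Lemma \ref{parts}.

Next, \eqref{ball} and \eqref{wJ} with $\rho=r$ give
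\[
\W[F](x)\le CU(x)+C\int_0^\infty rJ(r)^{\frac1{p-1}}\frac{dr}r .
\]
Since $r^{p-1}J(r)\le C\sum_{j\ge1}(2^{-j}a_\nu(x,2^jr))^{p-1}$, we have $rJ(r)^{1/(p-1)}\le C\sum_{j\ge1}2^{-j/2}a_\nu(x,2^jr)$. So the last integral is at most $CU(x)$.
\end{proof}

\section{Renormalized solutions and gradient estimates}\label{s3}

Let $T_k(z)=\max\{-k,\min\{z,k\}\}$. If $u$ is finite a.e.\ and all $T_k(u)$ lie in $W^{1,p}_{loc}$, then $\nabla u$ is defined by $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. Such a function is a \emph{distributional solution} if $|\nabla u|^{p-1}$ and the source term are locally integrable and the equation holds in the sense of distributions.

For $A$-superharmonic functions we refer to \cite{HKM}. Their truncations $\min\{u,k\}$ are weak supersolutions, and $\omega=-\dv A(x,\nabla u)$ is a nonnegative Radon measure, the Riesz measure of $u$. An \emph{$A$-superharmonic solution} is a distributional solution which is $A$-superharmonic.

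A \emph{renormalized solution} of \eqref{dir} is a function $u$ with $g(x,u,\nabla u)\in L^1(\Omega)$ which is a renormalized solution, in the sense of \cite{DMOP}, for the datum $g(x,u,\nabla u)+\mu$. Weak solutions in $W_0^{1,p}$ with bounded data are renormalized solutions. Beyond this we need only the following form of the stability theorem. Here $\varphi_n=n^N\varphi(n\,\cdot)$ is a standard mollifier, supported in $B_{1/n}(0)$.

\begin{theorem}[\cite{DMOP}]\label{stab}
Let $\Omega$ be bounded, $\mu\in\Me_b(\Omega)$, and let $f_n\in L^\infty(\Omega)$ converge to $f$ weakly in $L^1(\Omega)$. Let $u_n\in W_0^{1,p}(\Omega)$ solve $-\dv A(x,\nabla u_n)=f_n+\varphi_n*\mu$. Then, along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., where $u$ is a renormalized solution for the datum $f+\mu$.
\end{theorem}

\begin{proof}
We check the hypotheses of \cite[Theorem 3.4]{DMOP}. Write $\mu=\mu_0+\mu_s^+-\mu_s^-$, where $\mu_0$ does not charge sets of zero $p$-capacity and $\mu_s^\pm$ are concentrated on such a set. In a ball containing $\overline\Omega$ we have $\mu_0=f^0-\dv H$ with $f^0\in L^1$ and $H\in L^{p'}$, by \cite{BGO}. The mollifications of $f^0$ and $H$ converge strongly in $\Omega$, and $\dv(\varphi_n*H)$ is bounded in $L^1(\Omega)$. Finally, $\int_\Omega\psi\,(\varphi_n*\mu_s^\pm)\,dx\to\int_\Omega\psi\,d\mu_s^\pm$ for every bounded continuous $\psi$ on $\Omega$, by dominated convergence.
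\end{proof}

We recall the pointwise potential estimates.

\begin{theorem}\label{pw}
{\rm(i) \cite{KM}} If $u\ge0$ is $A$-superharmonic in $B_{3r}(x)$ with Riesz measure $\omega$, then $\W^r[\omega](x)\le Cu(x)$.

\smallskip\noindent Let now $G$ be a bounded domain, $f\in L^\infty(G)$, and let $u\in W_0^{1,p}(G)$ solve $-\dv A(x,\nabla u)=f$.

\smallskip\noindent{\rm(ii) \cite{KM,PV2}} We have $|u|\le C\W[|f|]$ a.e., with $C$ independent of $G$.

\smallskip\noindent{\rm(iii) \cite{KuM,DZ,NP2}} If $A$ is regular and $B_r(x)\subset G$, then
\[
|\nabla u(x)|^{p-1}\le C\,\I_1^r[|f|](x)+Cr^{1-N}\|f\|_{L^1(G)} .
\]
\end{theorem}

In (iii), $u$ is of class $C^1$. The cited papers have $(\fint_{B_r(x)}|\nabla u|^{\kappa})^{(p-1)/\kappa}$ as the last term. There $\kappa=1$ for $p\ge2$ \cite{KuM}, $\kappa=2-p$ for $\frac32\le p<2$ \cite{DZ}, and $\kappa=(p-1)^2/2$ for $p<\frac32$ \cite{NP2}. In each case $\kappa<\frac{N(p-1)}{N-1}$. The stated form thus follows from the bound $|\{|\nabla u|^{p-1}>\lambda\}|\le C(\|f\|_{L^1}/\lambda)^{N/(N-1)}$ of \cite{B6}. By scaling, the constant does not depend on $r$.

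The next estimate replaces (iii) for general $A$, and it holds up to the boundary. The test function is a standard one; compare \cite{KM} and \cite[Lemma 2.1]{NP2}.

\begin{proposition}\label{cacc}
Let $u$ and $f\neq0$ be as in Theorem \ref{pw}{\rm(ii)}, extended by zero. For every ball $B=B_r(x)\subset\R^N$ and every $\lambda>0$,
\begin{equation}\label{cacc1}
\int_{B\cap\{\W[|f|]\le\lambda\}}|\nabla u|^pdy\le C\lambda^pr^{N-p}.
\end{equation}
Moreover, there is $\kappa=\kappa(N,p)>p-1$ such that, whenever $\lambda\ge\T_{|f|}(x,r)$,
\begin{equation}\label{cacc2}
\fint_B|\nabla T_\lambda(u)|^pdy\le C\Big(\frac\lambda r\Big)^p,\qquad\fint_B|\nabla u|^\kappa dy\le C\Big(\frac\lambda r\Big)^\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\delta<\frac p{N-p}$ and let $\lambda\ge\T_{|f|}(x,r)$. Take $\zeta\in C_c^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$ and $|\nabla\zeta|\le C/r$. The function $\zeta^p\operatorname{sign}(u)(\lambda^{-\delta}-(\lambda+|u|)^{-\delta})$ belongs to $W_0^{1,p}(G)$, whatever the position of $B$. Testing with it and using Young's inequality, we find
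\[
\int_B\frac{|\nabla u|^p}{(\lambda+|u|)^{1+\delta}}dy\le C\lambda^{-\delta}\int_{2B}|f|\,dy+\frac{C}{\lambda^{\delta p}r^{p}}\int_{2B}(\lambda+|u|)^{(1+\delta)(p-1)}dy .
\]
By \eqref{tail}, \eqref{wh} and Theorem \ref{pw}(ii), this gives
\begin{equation}\label{cacc3}
\int_B\frac{|\nabla u|^p}{(\lambda+|u|)^{1+\delta}}dy\le C\lambda^{p-1-\delta}r^{N-p}.
\end{equation}
The first bound in \eqref{cacc2} follows. For the second, choose $\kappa\in(p-1,p)$ with $\frac{(1+\delta)\kappa}{p-\kappa}<\frac{N(p-1)}{N-p}$, and combine \eqref{cacc3} and \eqref{wh} by H\"older's inequality.

Now let $\lambda>0$ be arbitrary. If the set in \eqref{cacc1} is not empty, then $\T_{|f|}(x,r)\le C\lambda$ by \eqref{tail}. Also $|u|<C\lambda$ a.e.\ on that set. So \eqref{cacc1} follows from \eqref{cacc2} at level $C\lambda$.
\end{proof}

We also need an estimate in the opposite direction.

\begin{lemma}\label{lower}
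Let $u$ be $A$-superharmonic in $B_{5r}(x)$, with Riesz measure $\omega$. For every $\kappa>0$,
\[
\frac{a_\omega(x,r)}r\le C_\kappa\Big(\fint_{B_{4r}(x)}|\nabla u|^\kappa dy\Big)^{1/\kappa}.
\]
\end{lemma}

\begin{proof}
Let $v=\min\{u,n\}$ and fix $\tau$ with $p-1<\tau<\frac{N(p-1)}{N-1}$. We claim that
\begin{equation}\label{rh}
\Big(\fint_B|\nabla v|^\tau dy\Big)^{\frac1\tau}\le C\Big(\fint_{2B}|\nabla v|^{p-1}dy\Big)^{\frac1{p-1}}\qquad\text{whenever }2B\Subset B_{5r}(x).
\end{equation}
The argument is a local version of that of \cite{B6}. We may assume that $B$ has radius $1$ and $\int_{2B}|\nabla v|^{p-1}dy=1$. Let $c$ be a median of $v$ on $B$, and let $\zeta$ be a cut-off as above. Since $v$ is a supersolution, the test function $\zeta(k-T_k(v-c))\ge0$ gives
\[
\int_B|\nabla T_k(v-c)|^pdy\le Ck\qquad(k>0).
\]
By the Sobolev--Poincar\'e inequality, $|B\cap\{|v-c|\ge k\}|\le Ck^{-\frac{N(p-1)}{N-p}}$. Therefore
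\[
|B\cap\{|\nabla v|>\lambda\}|\le Ck\lambda^{-p}+Ck^{-\frac{N(p-1)}{N-p}} .
\]
For $k=\lambda^{\frac{N-p}{N-1}}$ the right side is $C\lambda^{-\frac{N(p-1)}{N-1}}$, and \eqref{rh} follows.

In a weak reverse H\"older inequality valid on all balls, the exponent on the right can be replaced by any $\kappa>0$; see \cite[Theorem 2]{IN}. We use this with $B=B_{2r}(x)$ and let $n\to\infty$. To conclude, note that a cut-off test function gives $\omega(B_r(x))\le Cr^{-1}\int_{B_{2r}(x)}|\nabla u|^{p-1}dy$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T2} and of Theorem \ref{T3}{\rm(i)}, {\rm(ii)}]
If $\mu=0$, take $u=0$. Otherwise put $\nu=|\mu|$ and $U=\W[\nu]$, so that $0<U<\infty$ a.e. In Theorem \ref{T2} we write $\Omega=\R^N$. If $\mu\ge0$ and $g\ge0$ for $z\ge0$, we first replace $g$ by $g(x,z_+,\xi)$.

\step{Step 1: The approximate problems.} If $\Omega=\R^N$, put $E_n=B_n(0)$ and $G_n=B_{4n}(0)$. If $\Omega$ is bounded, put $E_n=G_n=\Omega$. Let $\mu_n=\chi_{G_n}(\varphi_n*(\chi_{E_n}\mu))$. Then
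\[
|\mu_n|(B_\rho(x))\le C\min\{1,(n\rho)^N\}\,\nu(B_{\rho+1/n}(x)).
\]
Integrating separately over $\rho<1/n$ and $\rho>1/n$, as in \cite{MW}, we get
\begin{equation}\label{moll}
\W[|\mu_n|]\le CU,\qquad \I_1[|\mu_n|]\le C\,\I_1[\nu].
\end{equation}
For $|f|\le n\chi_{E_n}$, let $u_f\in W_0^{1,p}(G_n)$ solve $-\dv A(x,\nabla u_f)=f+\mu_n$, and define
\[
S(f)=\chi_{E_n}T_n\big(g(x,u_f,\nabla u_f)\big).
\]
If such functions $f_i$ converge to $f$ weakly-$*$ in $L^\infty$, they converge in $W^{-1,p'}(G_n)$. By coercivity and strict monotonicity, $u_{f_i}\to u_f$ in $W_0^{1,p}(G_n)$, and hence $S(f_i)\to S(f)$ in $L^1$. So $S$ is continuous in $L^1(G_n)$ and has relatively compact range.

We now construct an invariant set $\K_n$. It depends on a constant $L$, which is chosen before $M_0$. Step 2 serves for Theorem \ref{T3}(i) and for Theorem \ref{T2} with nonregular $A$. Step 3 serves for the remaining cases.

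\step{Step 2: An invariant set for $q_2<p$.} Let
\[
\K_n=\big\{f:\ |f|\le n\chi_{E_n},\ \ L^{-1}U^{-q_1}|f|\text{ is admissible}\big\}.
\]
This set contains $0$, is convex, and is closed in $L^1$ by Fatou's lemma. Let $f\in\K_n$. If $M_0$ is small in terms of $L$, Proposition \ref{sub} gives $\W[|f|]\le U$ in $\Omega$. Then $\W[|f+\mu_n|]\le CU$ in $\Omega$, by \eqref{moll}. Theorem \ref{pw}(ii) and \eqref{cacc1} yield
\begin{equation}\label{apr}
|u_f|\le C_0U,\qquad\int_{B_r(x)\cap\{U\le\lambda\}}|\nabla u_f|^pdy\le C_0\lambda^pr^{N-p}
\end{equation}
for all $x,r,\lambda$, with $C_0$ independent of $L$ and $n$. By H\"older's inequality, $|\nabla u_f|^{q_2}/C_3$ is admissible for some $C_3$ independent of $L$ and $n$. Since $|S(f)|\le C_0^{q_1}U^{q_1}|\nabla u_f|^{q_2}$, the choice $L=C_0^{q_1}C_3$ gives $S(\K_n)\subset\K_n$.

\step{Step 3: An invariant set for regular $A$.} With $F$ as in Proposition \ref{mult}, let
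\[
\K_n=\{f:\ |f|\le\chi_{E_n}\min\{n,LF\}\}.
\]
If $M_0$ is small in terms of $L$, every $f\in\K_n$ satisfies $\W[|f|]\le U$ and $\I_1[|f|]\le\I_1[\nu]$ a.e. Thus \eqref{apr} holds again. We claim that, with $C_0$ independent of $L$ and $n$,
\begin{equation}\label{apr2}
|\nabla u_f|\le C_0(\I_1[\nu])^{\frac1{p-1}}\quad\text{a.e. in }E_n .
\end{equation}
Given this, the choice $L=C_0^q$ gives $S(\K_n)\subset\K_n$.

If $\Omega=\R^N$, apply Theorem \ref{pw}(iii) with $r=n$. Its last term is at most $C\,\I_1[|f+\mu_n|](x)$, so \eqref{apr2} follows from \eqref{moll}.

In the setting of Theorem \ref{T3}(ii), put $d(x)=\dist(x,\partial\Omega)$, $\delta=\dist(\supp\mu,\partial\Omega)$ and $e=\nu(\Omega)^{1/(p-1)}$, and take $n>2/\delta$. Where $d\ge\delta/4$, the same argument applies with $r=\delta/4$. Since $e\le CU$ in $\Omega$, \eqref{C2} gives $e^{m+p-1}\le CM_0$. Where $d<\delta/2$ we therefore have, for small $M_0$,
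\[
\mu_n=0,\qquad |u_f|\le Ce,\qquad |f|\le CLe^q\le e^{p-1}.
\]
So in this strip $u_f/e$ is a bounded solution with bounded right side, and it vanishes on $\partial\Omega$. Lieberman's gradient bound up to a $C^{1,\beta}$ boundary \cite{Li} gives $|\nabla u_f|\le Ce$ where $d<\delta/4$. As $e^{p-1}\le C\,\I_1[\nu]$ in $\Omega$, \eqref{apr2} follows.

\step{Step 4: Equi-integrability.} By Schauder's theorem, $S$ has a fixed point $f_n\in\K_n$. Put $u_n=u_{f_n}$. The sequence $(f_n)$ is equi-integrable on bounded sets. In Step 3 this holds because $|f_n|\le LF\in L^1_{loc}$. In Step 2, the integral of $|f_n|$ over $B\cap\{U>\lambda\}$ is uniformly small for large $\lambda$, by \eqref{sub2}. On $B\cap\{U\le\lambda\}$ the sequence is bounded in $L^{p/q_2}$ by \eqref{apr}, and $p/q_2>1$.

\step{Step 5: Passage to the limit.} If $\Omega$ is bounded, a subsequence of $(f_n)$ converges weakly in $L^1(\Omega)$, and Theorem \ref{stab} applies. By Vitali's theorem the limit of $f_n$ is $g(x,u,\nabla u)$. So $u$ is a renormalized solution of \eqref{dir}.

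Let $\Omega=\R^N$. The inequality $\W[|f_n+\mu_n|]\le CU$ bounds the tails $\T_{|f_n+\mu_n|}$ uniformly in $n$. By \eqref{cacc2}, each $T_k(u_n)$ is bounded in $W^{1,p}_{loc}$, and $|\nabla u_n|^{p-1}$ is bounded in $L^{\kappa/(p-1)}_{loc}$ with $\kappa>p-1$. Since $|u_n|\le C_0U$, a subsequence converges a.e.\ to an a.e.\ finite function $u$ with $T_k(u)\in W^{1,p}_{loc}$.

For the gradients we follow \cite{BG}. Let $0\le\zeta\in C_c^\infty(\R^N)$. Testing the difference of two equations with $\zeta T_\delta(u_n-u_l)$, we obtain, for all large $n,l$ and all $\delta>0$,
\[
\int_{\{|u_n-u_l|<\delta\}}\zeta\,\big(A(x,\nabla u_n)-A(x,\nabla u_l)\big)\cdot\nabla(u_n-u_l)\,dx\le C_\zeta\,\delta .
\]
For a.e.\ $x$, the minimum of $(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')$ over $|\xi|,|\xi'|\le k$, $|\xi-\xi'|\ge1/k$ is positive. The sets $\{|\nabla u_n|>k\}$ have locally small measure for large $k$, uniformly in $n$. It follows that $(\nabla u_n)$ is locally Cauchy in measure. Along a subsequence, $\nabla u_n\to\nabla u$ a.e. By Vitali's theorem, $A(x,\nabla u_n)\to A(x,\nabla u)$ and $f_n\to g(x,u,\nabla u)$ in $L^1_{loc}$. Thus $u$ solves \eqref{eq}.

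In all cases \eqref{est1} and \eqref{est2} follow from \eqref{apr}, \eqref{apr2} and Fatou's lemma. If $\mu\ge0$ and $g\ge0$, the $u_n$ are nonnegative supersolutions. Then the truncations of $u$ are supersolutions, so $u$ has a nonnegative $A$-superharmonic representative \cite[Chapter 7]{HKM}. In $\R^N$, Theorem \ref{pw}(i) gives $\W[\mu]\le Cu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and of Theorem \ref{T3}{\rm(iii)}]
If $\mu$ satisfies \eqref{C1} or \eqref{C2}, then for small $\varepsilon$ the measure $\varepsilon\mu$ satisfies it with constant $M_0$. Sufficiency thus follows from Theorem \ref{T2} with $g=|z|^{q_1}|\xi|^{q_2}$.

Conversely, let $\mu\ne0$, and let $u$ be an $A$-superharmonic solution of \eqref{model} in $\Omega$, where $\Omega$ is $\R^N$ or a bounded domain. Put $f=u^{q_1}|\nabla u|^{q_2}\in L^1_{loc}(\Omega)$. The Riesz measure of $u$ is $\omega=f+\varepsilon\mu$. When $\Omega$ is bounded, constants may depend on $\Omega$, $\mu$, $\varepsilon$ and $u$. Steps 1 to 3 are valid for every $q_2>0$.

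\step{Step 1: A testing inequality for $\omega$.} Let $B_{30r}(x)\subset\Omega$. For $y\in B_{4r}(x)$, Theorem \ref{pw}(i) gives $a_\omega(x,r)\le C\W^{6r}[\omega](y)\le Cu(y)$. Combining this with Lemma \ref{lower} for $\kappa=q_2/2$, we get
\begin{equation}\label{n1}
\Big(\frac{\omega(B_r(x))}{r^{N-\gamma}}\Big)^{s'}=\frac{a_\omega(x,r)^q}{r^{q_2}}\le C\Big(\fint_{B_{4r}(x)}f^{1/2}dy\Big)^2 .
\end{equation}
Let $\M_\gamma^r[\nu](y)=\sup_{\rho\le r}\rho^{\gamma-N}\nu(B_\rho(y))$. The Muckenhoupt--Wheeden inequality \cite[Theorem 3.6.2]{AH} states that the $L^{s'}(\R^N)$ norms of $\M_\gamma^r[\nu]$, $\I_\gamma^r[\nu]$ and $\G_\gamma[\nu]$ are comparable. For the first two the constants do not depend on $r$, by scaling. We apply it to $\nu=\chi_{B_{2r}(x)}\omega$, then use \eqref{n1} and the $L^2$ boundedness of $\M$. If $B_{40r}(x)\subset\Omega$, this yields
\begin{equation}\label{n2}
\begin{aligned}
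\int_{B_r(x)}(\I_\gamma^r[\omega])^{s'}dy&\le C\int_{B_{3r}(x)}(\M_\gamma^r[\omega])^{s'}dy\\
&\le C\int\big(\M[\chi_{B_{7r}(x)}f^{1/2}]\big)^2dy\le C\omega(B_{7r}(x)).
\end{aligned}
\end{equation}
Next put $\Theta(x,r)=c_0r^{\gamma s-N}\omega(B_r(x))$. If $c_0>0$ is small enough, then \eqref{n1}, Jensen's inequality and $f\le\omega$ give
\begin{equation}\label{n3}
\Theta(x,r)^{s'}\le\Theta(x,4r)\qquad\text{whenever }B_{30r}(x)\subset\Omega.
\end{equation}

\step{Step 2: Proof of \eqref{C1} for $\Omega=\R^N$.} Since $\W[\omega]\le Cu\not\equiv\infty$, we have $\omega(B_r(x))=O(r^{N-p})$ as $r\to\infty$. If $\Theta(x,r)>1$ for some $x,r$, then by \eqref{n3} $\Theta(x,4^jr)$ would grow doubly exponentially in $j$, a contradiction. Hence $\omega(B_r(x))\le Cr^{N-\gamma s}$ for all $x$ and $r$.

As $\omega\ne0$, this excludes $\gamma s>N$. If $\gamma s=N$, then $\omega$ is finite, and \eqref{n2} gives $\I_\gamma[\omega]\in L^{s'}(\R^N)$. This is impossible, since $(\I_\gamma[\omega](y))^{s'}\ge c|y|^{-N}$ for large $|y|$. So $\gamma s<N$.

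Put $h=(\I_\gamma[\omega])^{s'}$ and $J(r)=\int_r^\infty\rho^{\gamma-N-1}\omega(B_\rho(x))\,d\rho$. Then $J(r)\le Cr^{\gamma-\gamma s}$, that is, $r^\gamma J(r)^{s'-1}\le C$. By \eqref{n2},
\begin{equation}\label{n4}
\int_{B_r(x)}h\,dy\le C\omega(B_{7r}(x))+Cr^NJ(r)^{s'} .
\end{equation}
Lemma \ref{parts} with $w=r^{\gamma-1}$ now gives $\I_\gamma[h]\le C\,\I_\gamma[\omega]<\infty$ a.e. By Theorem \ref{MV}, $\omega$ satisfies \eqref{C1}, and so does $\mu\le\omega/\varepsilon$.

\step{Step 3: Proof of \eqref{C3} for bounded $\Omega$.} Put $\delta=\dist(\supp\mu,\partial\Omega)/100$ and
\[
\Sigma_j=\{x:\dist(x,\supp\mu)\le j\delta\},\qquad \omega'=\chi_{\Sigma_{10}}\omega,\qquad h=(\I_\gamma[\omega'])^{s'}.
\]
Let $x\in\Sigma_2$ and $r\le\delta$. By \eqref{n3}, $\Theta(x,r)\le\max\{1,\Theta(x,4r)\}$. Iterating until the radius lies in $(\delta,4\delta]$, we get $\Theta(x,r)\le C$. So \eqref{n4} and the bound on $J$ hold for these $x$ and $r$, with $\omega'$ in place of $\omega$. Hence $d\theta=\chi_{\Sigma_2}h\,dx$ is a finite measure, and Lemma \ref{parts} gives $(\I_\gamma^\delta[\theta])^{s'}\le Ch$ in $\Sigma_2$.

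We now argue as in \cite{PV1,BNV}. Let $\M_\theta$ be the centered maximal operator of $\theta$, which is bounded on $L^{s'}(d\theta)$. For compact $K\subset\Sigma_1$, the function $\I_\gamma^\delta[\chi_K\theta]$ vanishes outside $\Sigma_2$ and is at most $\M_\theta[\chi_K]\,\I_\gamma^\delta[\theta]$. Thus
\[
\int(\G_\gamma[\chi_K\theta])^{s'}dx\le C\int(\I_\gamma^\delta[\chi_K\theta])^{s'}dx\le C\int(\M_\theta[\chi_K])^{s'}d\theta\le C\theta(K).
\]
If $\phi\ge0$ and $\G_\gamma[\phi]\ge1$ on $K$, then $\theta(K)\le\int\phi\,\G_\gamma[\chi_K\theta]\,dx\le C\|\phi\|_{L^s}\theta(K)^{1/s'}$. Hence $\theta(K)\le C\Cp_{\G_\gamma,s}(K)$.

The function $(\G_\gamma[\mu])^{s'}$ is at most $Ch$ on $\Sigma_1$ and is bounded elsewhere. Also $|K|\le\Cp_{\G_\gamma,s}(K)$ for every compact $K$. So $\mu$ satisfies the Bessel form of Theorem \ref{MV}(c), and \eqref{C3} follows.

\step{Step 4: Proof of \eqref{C2} for $q_2\ge p$.} By the minimum principle, $u$ has a positive lower bound on compact sets. Since $f\in L^1_{loc}$, we get $u\in W^{1,p}_{loc}(\Omega)$. If $\Omega=\R^N$, put $\Omega'=\R^N$. Otherwise fix an open set with $\supp\mu\subset\Omega'\Subset\Omega$. We first note that
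\begin{equation}\label{hardy}
\int\Big(\frac{|\nabla u|}u\Big)^{t'}\psi^{t'}dx\le C\int|\nabla\psi|^{t'}dx\qquad\text{for }0\le\psi\in C_c^\infty(\Omega').
\end{equation}
With $p$ in place of $t'$, this is the logarithmic Caccioppoli inequality. It holds for all $0\le\psi\in C_c^\infty(\Omega)$, by testing with $u^{1-p}\psi^p$. This settles the case $q_2=p$. It also shows that $v=\chi_{\Omega'}|\nabla u|/u$ satisfies $\int_{B_r}v^pdx\le Cr^{N-p}$ on all balls of $\R^N$. By Fefferman's inequality \cite{CF}, this Morrey bound implies $\int v^\tau\psi^\tau dx\le C\int|\nabla\psi|^\tau dx$ for every $1<\tau<p$. This gives \eqref{hardy} for $q_2>p$.

Let $u_k=\min\{u,k\}$ and $X=\int u_k^mf\psi^{t'}dx<\infty$. The function $u_k^m\psi^{t'}$ is a bounded, quasicontinuous, compactly supported element of $W^{1,p}$. Using it as a test function, we obtain
\[
\varepsilon\int u_k^m\psi^{t'}d\mu+X\le C\int_{\{u<k\}}u^{m-1}|\nabla u|^p\psi^{t'}dx+C\int u_k^m|\nabla u|^{p-1}\psi^{t'-1}|\nabla\psi|\,dx .
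\]
Since $mt=m+q_1$, we have $(u_k^m|\nabla u|^{p-1}\psi^{t'-1})^t\le u_k^mf\psi^{t'}$. By Young's inequality, the last term is at most $\frac12X+C\int|\nabla\psi|^{t'}dx$.

For the other term, put $Z=u^{q_1+1}|\nabla u|^{q_2-p}$ on $\{\nabla u\ne0\}$. There,
\[
u^{m-1}|\nabla u|^p=\frac{u^mf}Z=Z^{\frac1{t-1}}\Big(\frac{|\nabla u|}u\Big)^{t'} .
\]
We use the first expression where $Z$ exceeds a large constant, and the second, with \eqref{hardy}, elsewhere. So this term is also at most $\frac12X+C\int|\nabla\psi|^{t'}dx$. Cancelling $X$ and letting $k\to\infty$, we arrive at
\begin{equation}\label{n5}
\varepsilon\int u^m\psi^{t'}d\mu\le C\int|\nabla\psi|^{t'}dx .
\end{equation}
If $\Omega$ is bounded, \eqref{n5} extends to all $0\le\psi\in C_c^\infty(\R^N)$. To see this, multiply $\psi$ by a fixed cut-off equal to $1$ on $\supp\mu$ and use the Sobolev inequality, which applies since $t'<N$.

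Finally, $\W[\mu]\not\equiv\infty$, and $\W[\mu]\le C_\varepsilon u$ on $\supp\mu$. For $\Omega=\R^N$ both facts follow from Theorem \ref{pw}(i). For bounded $\Omega$ we use in addition that $\W[\mu]\le\W^\delta[\mu]+C$ and that $u$ has a positive lower bound on $\supp\mu$. The infimum of $\int|\nabla\psi|^{t'}dx$ over $\psi\ge\chi_K$ is comparable to $\Cp_{\I_1,t'}(K)$. So \eqref{n5} gives \eqref{C2}.
\end{proof}

\begin{remark}\label{sharp}
Let $q_2\ge p$ and $q_1>0$. By Step 2 above, \eqref{C1} is still necessary. To see that it is not sufficient, note that
\[
\gamma s=p-\frac{(p-1)(q_2-p)}{q-p+1},\qquad t'=p-\frac{(p-1)(q_2-p)}{q_2-p+1},
\]
and take $d\mu=|x|^{-\gamma s}\chi_{B_1(0)}dx$. Since $\gamma s<N$, Hardy's inequality $\||x|^{-\gamma}\I_\gamma[\phi]\|_{L^s}\le C\|\phi\|_{L^s}$ holds, and it gives \eqref{C1}. For small $r$, however,
\[
\int_{B_r(0)}(\W[\mu])^md\mu\ge
\begin{cases}
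c\,r^{N-\gamma s}&\text{if }q_2>p,\text{ in which case }\gamma s>t',\\
c\,r^{N-p}|\log r|^m&\text{if }q_2=p,\text{ in which case }t'=p.
\end{cases}
\]
The capacity $\Cp_{\I_1,t'}$ of a ball of radius $r$ is $Cr^{N-t'}$, so \eqref{C2} fails. Hence \eqref{model} has no $A$-superharmonic solution in $\R^N$ for any $\varepsilon>0$.
\end{remark}

\end{document}
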